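# Multi-entropy at arbitrary Renyi index and number of parties in 2d CFTs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Renyi multi-entropy $S_n^{(q)}$ of a 2d CFT vacuum for every index $n\ge2$, every number of parties $q$ and every arrangement of intervals. In any CFT the twist correlator is a Weyl invariant partition function of the replica surface times an anomaly factor. We evaluate this factor in closed form, including its normalization, for every Abelian replica symmetry and without a uniformization map. This determines $S_n^{(q)}$ for the compact boson, the Dirac fermion and the Ising CFT. We work out $q=4$ at all $n$, and $(n,q)=(2,5)$.

We also explain the reported failure of bosonization for the free fermion. The missing charge counts zero modes on the replica surface, and these change the leading scaling. For a Fermi gas on a ring we prove that the coefficient of the logarithm in the fermionic multi-entropy exceeds the standard CFT value for all odd $n\ge3$ and all $q\geq3$. We obtain this coefficient in closed form.

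## 1 Introduction

Two-dimensional CFTs are a natural testing ground for the relation between entanglement and geometry, because the replica trick can often be carried out exactly. For two parties it gives the Renyi entropies. For $q$ parties it extends to the Renyi multi-entropy $S_n^{(q)}$ [2,3], whose $n\to1$ limit has been conjectured to measure a minimal network of geodesics in AdS$_3$.

Harper, Takayanagi and Tsuda [1] computed $S_n^{(q)}$ for $(n,q)=(2,3),(2,4),(3,3)$, where the replica surface is a sphere or a torus. Each twist correlator is an explicit anomaly factor times a partition function. Two of the problems they left open concern us here. The first is higher genus, where the uniformization map required by the method of [4] is unknown. The second is the construction of twist operators for the free fermion, where bosonization gave a vanishing correlator.

Later work treated multi-invariants with replica symmetric bulk saddles [5] and lattice models at low index [6,7]. Ma [8] separated the anomaly from the partition function for the three-party covers. The strongest exact result we know of is due to Tasuki [9], who solved the compact boson for $q=3$ and all $n$, with three or four endpoints.

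Our first result removes the restrictions on the number of parties and endpoints. For $q\ge3$ adjacent intervals with endpoints $x_1<\dots<x_q$, measured in units of the cut-off, it reads

$$
S_n^{(q)}=\frac{1}{(n-1)n^{q-2}}\Big[\frac c2\log\mathcal D_{n,q}-\log\widehat Z(\Sigma)\Big],\tag{1.1}
$$

$$
\mathcal D_{n,q}=\frac{n^{\frac12qn^{q-2}-q+1}}{(2\pi)^{2g}}\prod_{i<j}|x_{ij}|^{\frac12n^{q-3}(n-1)^2}\prod_{\nu}\ \det_{0\le k,l\le|\nu|-2}\int\frac{z^k\bar z^l\,d^2z}{\prod_j|z-x_j|^{2\nu_j}}.\tag{1.2}
$$

The last product runs over $\nu\in\{0,\frac1n,\dots,\frac{n-1}n\}^q$ for which $|\nu|=\sum_j\nu_j$ is an integer at least two. Here $g$ is the genus of the replica surface $\Sigma$, and $\widehat Z$ is its Weyl invariant partition function. We give $\widehat Z$ for the compact boson, the Dirac fermion and the Ising CFT. The general formula (3.8) also covers disconnected parties and all other Abelian multi-invariants.

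The method is the bosonization of a $bc$ system on a branched cover, which is due to Knizhnik [10] and to Bershadsky and Radul [11]. The position dependence of twisted determinants is classical [10–12], and Thomae formulas for Abelian covers are given in [13]. For $q=2$ the overall constant follows by fusing each twist operator with its inverse [14]. This is not possible for three or more adjacent parties, and the constant is where quantities such as the excess $\kappa_n^{(3)}$ of [1] reside. The new step is to determine it for all Abelian covers at once.

Our second result concerns $N$ free fermions on a ring, with the replica permutations acting on the fermion modes. The dimensions of the standard twist operators predict $S_n^{(q)}\simeq\frac q{12}(1+\frac1n)\log N$. We prove that for odd $n$ the coefficient of $\log N$ is instead $E_{n,q}/[(n-1)n^{q-2}]$, where

$$
E_{n,q}=\frac{(q-1)\,n^{q-3}\big[(q+2)n^2+q\big]}{12q}-\frac1{2qn}\sum_{k=1}^{q-1}\frac{\sin^{q-2}(\pi kn/q)}{\sin^q(\pi k/q)}.\tag{1.3}
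$$

This is strictly larger whenever $n,q\ge3$. At $n=q=3$ it gives $4/9$ in place of $1/3$. The precise statement includes an oscillating prefactor, which we also determine. The first result is derived by standard path integral methods, while the second follows rigorously from a theorem of Deift, Its and Krasovsky [15].

Section 2 reviews the definitions. Section 3 derives the anomaly factor and applies it. Section 4 treats the free fermion, and section 5 concludes. Appendix A evaluates the lattice sum leading to (1.3).

## 2 Review of multi-entropy

### 2.1 Twist operators and their normalization

Let $G$ be an Abelian group of order $R$, and label $R$ copies of the CFT by $h\in G$. Choose points $x_1<\dots<x_p$ and elements $a_j\ne e$ that generate $G$ and satisfy $\prod_ja_j=e$. A counterclockwise circuit of $x_j$ takes copy $h$ to copy $a_jh$. If $a_j$ has order $l_j$, the resulting connected surface $\Sigma$ has genus

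$$
g=1-R+\frac12\sum_j\Big(R-\frac R{l_j}\Big).\tag{2.1}
$$

For the multi-entropy, $G=\mathbb Z_n^{q-1}$. One party is assigned the identity and the others are assigned the generators. Then $a_j$ is the ratio of the elements on the two sides of $x_j$, so $l_j=n$, and

$$
S_n^{(q)}=\frac1{(1-n)n^{q-2}}\log\Big\langle\prod_j\sigma_{a_j}(x_j)\Big\rangle.\tag{2.2}
$$

For adjacent intervals $p=q$, and any $q-1$ of the $a_j$ form a basis of $G$.

We normalize as in [1,4]. Give the sphere a smooth metric that equals $|dz|^2$ on a large disc, and pull it back to $\Sigma$. Replace the $\epsilon$-neighbourhood of each conical point by a smooth, rotationally symmetric cap that depends only on the cone angle. The bare correlator is $Z(\Sigma)/Z(S^2)^R$. We divide it by

$$
\prod_j\big\langle\sigma^\epsilon_{a_j}(0)\,\sigma^\epsilon_{a_j^{-1}}(1)\big\rangle^{1/2}
$$

and let $\epsilon\to0$. The surface in the $j$-th factor is a union of $R/l_j$ spheres. By (2.1), an Euler counterterm cancels in the ratio.

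### 2.2 Separating the anomaly

For a connected surface set

$$
D(\Sigma)=\frac{\det'\Delta}{\operatorname{area}(\Sigma)},
$$

with zeta regularization, and extend $D$ multiplicatively to disconnected surfaces. On a flat torus $D=\operatorname{Im}\tau\,|\eta_D(\tau)|^4$, where $\eta_D$ is the Dedekind function.

Under Weyl transformations $D$ behaves as a partition function with central charge $-2$ [16]. So for a CFT with $c_L=c_R=c$, the combination

$$
\widehat Z(\Sigma)=Z(\Sigma)\,D(\Sigma)^{c/2}
$$

depends only on the complex structure. We choose the Euler counterterm so that $\widehat Z(S^2)=1$.

Let $\mathcal D$ be the result of applying the prescription of section 2.1 to $D$ in place of $Z$. The prescription is multiplicative, and every surface in it other than $\Sigma$ consists of spheres. Therefore

$$
\Big\langle\prod_j\sigma_{a_j}(x_j)\Big\rangle=\mathcal D^{-c/2}\,\widehat Z(\Sigma).\tag{2.3}
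$$

The factor $\mathcal D$ is independent of the theory. It takes the place of the Liouville action in [1].

## 3 Renyi multi-entropy

### 3.1 The anomaly factor from bosonization

For a character $\chi$ of $G$, write $\chi(a_j)=e^{2\pi i\nu_j}$ with $0\le\nu_j<1$. If $\chi\ne1$, then $|\nu|=\sum_j\nu_j$ is a positive integer. Each $\nu_j$ is equidistributed over the multiples of $1/l_j$, so (2.1) gives

$$
\sum_{\chi\ne1}(|\nu|-1)=g.\tag{3.1}
$$

With $d^2z=dx\,dy$, define the convergent integrals

$$
H_\nu^{kl}=\int_{\mathbb C}\frac{z^k\bar z^l\,d^2z}{\prod_j|z-x_j|^{2\nu_j}},\qquad 0\le k,l\le|\nu|-2.\tag{3.2}
$$

When $|\nu|=1$ we set $\det H_\nu=1$.

**The determinant as a correlator.** Take anticommuting fields $\mathsf b,\mathsf c$ of weights $1,0$, together with their antiholomorphic partners. On a connected surface $\mathsf c$ has one zero mode and $\mathsf b$ has $g$. Saturating them gives

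$$
\frac1{g!}\Big|\Big\langle\mathsf c(Q)\,\bar{\mathsf c}(Q')\Big(\int_\Sigma d^2z\;\mathsf b\bar{\mathsf b}\Big)^g\Big\rangle\Big|=\lambda_0\lambda_1^{\,g}\,D(\Sigma).\tag{3.3}
$$

The nonzero modes give $\det'\Delta$. The normalized constant modes give $1/\operatorname{area}$, independently of $Q$ and $Q'$. Each orthonormal zero mode of $\mathsf b$ gives the same constant.

The numbers $\lambda_0,\lambda_1$ depend only on conventions. For instance, rescaling $\Delta$ by $s$ multiplies the determinant by $s^{\zeta(0)}$, and $\zeta(0)=\frac{1-g}3-1$ is linear in $g$.

**The twist operators.** The fields

$$
\mathsf c_\chi=R^{-1/2}\sum_h\bar\chi(h)\,\mathsf c_h,\qquad \mathsf b_\chi=R^{-1/2}\sum_h\chi(h)\,\mathsf b_h
$$

form $R$ decoupled systems. Around $x_j$ they acquire the phases $e^{2\pi i\nu_j}$ and $e^{-2\pi i\nu_j}$.

A cap prepares the vacuum in the coordinate $t=(z-x_j)^{1/l_j}$. In this state $\mathsf c$ is a power series in $t$, and $\mathsf b$ is $dt$ times a power series. So the powers of $z-x_j$ are nonnegative in $\mathsf c_\chi$ and greater than $-1$ in $\mathsf b_\chi$. Together with the monodromy, this gives

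$$
\mathsf c_\chi=O\big((z-x_j)^{\nu_j}\big),\qquad\mathsf b_\chi=O\big((z-x_j)^{-\nu_j}\big).
$$

These conditions say that one member of each conjugate pair of modes annihilates the state. They therefore fix the state up to scale.

Now bosonize each system [17], with $\mathsf c\bar{\mathsf c}=V_1$ and $\mathsf b\bar{\mathsf b}=V_{-1}$. The bare twist operator is

$$
\sigma^\epsilon_{a_j}=N_{a_j}\prod_\chi V^{(\chi)}_{\nu_j}.
$$

The relabelling $h\to h^{-1}$ exchanges $a$ with $a^{-1}$ and $\chi$ with $\bar\chi$. It follows that $|N_a|=|N_{a^{-1}}|$.

After division by the sphere amplitude $\lambda_0D(S^2)$, the correlators of one system are

$$
\Big\langle\prod_iV_{\alpha_i}(z_i)\Big\rangle=\delta_{\sum\alpha_i,\,1}\prod_{i<j}|z_{ij}|^{2\alpha_i\alpha_j},\tag{3.4}
$$

up to constant phases, which do not affect (3.3).

**The connected cover.** Since (3.3) is independent of $Q$, we may average $\mathsf c(Q)$ over the $R$ points above a given $z$. This replaces it by $R^{-1/2}\mathsf c_{\chi=1}(z)$. The same holds for $\bar{\mathsf c}$, so the trivial character contributes $1/R$.

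Next, $\int_\Sigma\mathsf b\bar{\mathsf b}=\sum_\chi\int_{\mathbb C}\mathsf b_\chi\bar{\mathsf b}_\chi$. The caps contribute nothing to these integrals as $\epsilon\to0$, because $\nu_j<1$. The selection rule in (3.4) requires exactly $m=|\nu|-1$ insertions in the sector $\chi\neq1$. By (3.1) this uses all $g$ of them. The sector contributes

$$
\begin{aligned}
W_\chi&=\prod_{i<j}|x_{ij}|^{2\nu_i\nu_j}\;\frac1{m!}\int\prod_{s=1}^m\frac{d^2z_s}{\prod_j|z_s-x_j|^{2\nu_j}}\prod_{s<s'}|z_s-z_{s'}|^2\\
&=\prod_{i<j}|x_{ij}|^{2\nu_i\nu_j}\,\det H_\nu ,
\end{aligned}
$$

where the second line follows by expanding the two Vandermonde determinants. Thus, as $\epsilon\to0$,

$$
\lambda_0^{1-R}\lambda_1^{\,g}\,\frac{D(\Sigma)}{D(S^2)^R}\simeq\frac1R\prod_j|N_{a_j}|\prod_{\chi\ne1}W_\chi.\tag{3.5}
$$

**The two-point function.** Let $a$ have order $l$. The surface $\Sigma_a$ of the two-point function has one sphere for each coset $C$ of $\langle a\rangle$. Each sphere needs one insertion of $\mathsf c\bar{\mathsf c}$.

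Averaging over the coset replaces $\mathsf c$ by $l^{-1/2}\mathsf c_C$, where $\mathsf c_C=l^{-1/2}\sum_{h\in C}\mathsf c_h$. The $\mathsf c_C$ are related by a unitary matrix to the $\mathsf c_\chi$ with $\chi(a)=1$. These sectors therefore contribute $l^{-R/l}$ in total. Every other sector contributes $\langle V_\nu(0)V_{1-\nu}(1)\rangle=1$. Hence

$$
\lambda_0^{R/l-R}\,\frac{D(\Sigma_a)}{D(S^2)^R}=l^{-R/l}\,|N_a|^2.\tag{3.6}
$$

Divide (3.5) by the square root of (3.6) for each endpoint. The $N_{a_j}$ cancel, and (2.1) collects the powers of $\lambda_0$:

$$
\mathcal D=\frac1{(\lambda_0\lambda_1)^gR}\prod_jl_j^{R/2l_j}\prod_{\chi\ne1}W_\chi.\tag{3.7}
$$

**The remaining constant.** The product $\lambda_0\lambda_1$ is the same for every cover, so one example fixes it. Take $G=\mathbb Z_2$ with endpoints $0,\eta,1,\infty$. Write $K(\eta)=\frac\pi2\,{}_2F_1(\frac12,\frac12;1;\eta)$ and $K'=K(1-\eta)$. The integral (3.2) is half the area of a torus with sides $4K$ and $4K'$, so $H=8KK'$. Then (3.7) gives

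$$
\mathcal D=\frac{16}{\lambda_0\lambda_1}KK'\sqrt{\eta(1-\eta)}.
$$

The same correlator is known to be $[2^8\eta(1-\eta)]^{-c/12}Z_{\rm torus}$, with $\tau=iK'/K$ [4]. Using $\eta_D^4=2^{2/3}\pi^{-2}K^2[\eta(1-\eta)]^{1/3}$, this means

$$
\mathcal D=[2^8\eta(1-\eta)]^{1/6}\operatorname{Im}\tau\,|\eta_D|^4=\frac4{\pi^2}KK'\sqrt{\eta(1-\eta)}.
$$

So $\lambda_0\lambda_1=4\pi^2$, and we arrive at

$$
\boxed{\ \mathcal D=\frac1{(2\pi)^{2g}R}\,\prod_{j=1}^pl_j^{R/2l_j}\,\prod_{\chi\ne1}\Big[\det H_\nu\prod_{i<j}|x_{ij}|^{2\nu_i\nu_j}\Big].\ }\tag{3.8}
$$

For $q\ge3$ adjacent intervals, any two of the $\nu_j$ vary independently. Hence $\sum_\chi2\nu_i\nu_j=\frac12n^{q-3}(n-1)^2$, and (3.8) becomes (1.2).

### 3.2 Partition functions of free theories

A basis of holomorphic differentials on $\Sigma$ is given, on the upper half plane of copy $h$, by

$$
\omega_{\chi,k}=\bar\chi(h)\,z^k\prod_j(z-x_j)^{-\nu_j}\,dz,\qquad0\le k\le|\nu|-2.
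$$

They are regular at the branch points and at infinity, and there are $g$ of them by (3.1). Different characters are orthogonal. The Gram matrix $\frac i2\int\omega\wedge\bar\omega$ of the sector $\chi$ is $RH_\nu$.

Introduce the Lauricella integrals

$$
I_{jk}=\int_{x_j}^{x_{j+1}}z^k\prod_i(z+i0-x_i)^{-\nu_i}\,dz,
$$

where the interval $j=p$ passes through infinity.

The intervals $[x_j,x_{j+1}]$ bounding the upper half planes are the edges of a cell decomposition of $\Sigma$. A cycle is therefore a set of integers $m_j(h)$ such that $m_j-m_{j-1}$ sums to zero over every coset of $\langle a_j\rangle$. Its periods are

$$
P_{\chi,k}(m)=\sum_{j,h}m_j(h)\,\bar\chi(h)\,I_{jk}.\tag{3.9}
$$

Two cycles are homologous exactly when their periods agree. The squared norm of the dual harmonic form is the sum of $|\int_m\omega|^2$ over an orthonormal basis of holomorphic differentials, that is,

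$$
\|m\|^2=\frac1R\sum_\chi P_\chi^\dagger H_\nu^{-1}P_\chi.\tag{3.10}
$$

Consider a boson with action $\frac1{8\pi}\int(\partial\phi)^2$ and $\phi\sim\phi+2\pi r$. Its partition function is $D^{-1/2}$ times a sum over windings. As in (3.3), the remaining constant is exponential in $g$, so the sphere and the torus fix it:

$$
\widehat Z_{\rm boson}=\Big(\frac{r^2}2\Big)^{g/2}\sum_{m\in H_1(\Sigma,\mathbb Z)}e^{-\frac{\pi r^2}2\|m\|^2}.\tag{3.11}
$$

For a Dirac fermion with spin structure $\delta$, and for the Ising CFT, the standard results [18,19] become

$$
\widehat Z_\delta=\sqrt{\det\operatorname{Im}\Omega}\ \big|\theta[\delta](0|\Omega)\big|^2,\qquad\widehat Z_{\rm Ising}=2^{-g}\sum_\delta\widehat Z_\delta^{\,1/2}.\tag{3.12}
$$

Here $\Omega$ is obtained by evaluating (3.9) on a symplectic basis. The normalization is such that $2^{-g}\sum_\delta\widehat Z_\delta$ equals (3.11) at $r=1$.

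Equations (2.3) and (3.8)–(3.12) determine $S_n^{(q)}$ in these theories for all $n$, all $q$ and any number of intervals.

### 3.3 $q=3$ and all $n$

Some of the determinants are elementary. Let $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. Suppose that $\nu$ has $k$ nonzero entries $\nu_j=1-\mu_j$, with $\sum\mu_j=1$. Then

$$
\det H_\nu=\pi^{k-2}\prod_j\gamma(\mu_j)\prod_{i<j}|x_{ij}|^{2(\mu_i+\mu_j-1)},\tag{3.13}
$$

with products over those $k$ points. This is a special case of an identity in [20]. To derive it, send one point to infinity and change variables in $W_\chi$ to $t_j=\prod_s(x_j-z_s)/\prod_{i\neq j}x_{ji}$. These satisfy $\sum t_j=1$, and the integral becomes an iteration of the complex beta integral.

Define

$$
\mathcal G_n=\prod_{s=1}^{n-1}\Gamma(s/n)^{n-2s}.
$$

For $q=3$, (3.13) applies to every determinant. The factor $\gamma(s/n)$ occurs $3(n-s-1)$ times, so

$$
\mathcal D_{n,3}=\frac{n^{3n/2-2}\,\mathcal G_n^3}{(4\pi)^{(n-1)(n-2)/2}}\,|x_{12}x_{13}x_{23}|^{(n^2-1)/6}.\tag{3.14}
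$$

This case is already known, and it gives three checks of the normalization.

- At $n=2$ the constant is $2$. This gives $\kappa_2^{(3)}=\frac c4\log2$, as in [1].
- At $n=3$ it is $81\,\Gamma(\frac13)^6/(32\pi^4)$, which equals $27\operatorname{Im}\tau\,|\eta_D|^4$ at $\tau=e^{i\pi/3}$. The three-point coefficient is then $3^{-3c/2}Z_{\rm torus}$, as in [1].
- For every $n$, its inverse square root is the Gamma function prefactor found for the compact boson in [9].

### 3.4 $q=4$ and all $n$

Now $g=n^3-2n^2+1$. Place the endpoints at $0,\eta,1,\infty$. Formula (3.13) covers every determinant except those in the set $\mathcal O$ of vectors with four nonzero entries and $|\nu|=2$.

The sectors with three nonzero entries supply $\gamma(s/n)$ a total of $12(n-s-1)$ times. Those with $|\nu|=3$ supply it $4\binom{n-s-1}2$ times. The product is $\mathcal G_n^{2n+6}$. The same sectors lower the power of each $|x_{ij}|$ in (1.2) by $\frac43\binom{n-1}2+\binom{n-1}3$.

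For $\nu\in\mathcal O$, the integral of $\omega_{\chi,0}$ maps the upper half plane to a convex quadrilateral with angles $\pi(1-\nu_j)$. Its sides $L_j=|I_{j0}|$ are

$$
\begin{aligned}
L_1&=\eta^{1-\nu_1-\nu_2}\,B(1-\nu_1,1-\nu_2)\ {}_2F_1(1-\nu_1,\nu_3;2-\nu_1-\nu_2;\eta),\\
L_2&=(1-\eta)^{1-\nu_2-\nu_3}\,B(1-\nu_2,1-\nu_3)\ {}_2F_1(1-\nu_3,\nu_1;2-\nu_2-\nu_3;1-\eta),\\
L_3&=B(1-\nu_3,1-\nu_4)\ {}_2F_1(1-\nu_4,\nu_2;2-\nu_3-\nu_4;\eta),\\
L_4&=B(1-\nu_4,1-\nu_1)\ {}_2F_1(1-\nu_4,\nu_2;2-\nu_4-\nu_1;1-\eta).
\end{aligned}
$$

The integral $H_\nu$ is twice its area. Cutting it along a diagonal, we find

$$
\mathcal D_{n,4}=\frac{n^{2n^2-3}\,\mathcal G_n^{2n+6}}{(4\pi)^g}\,[\eta(1-\eta)]^{\frac{(n-1)(n^2-n+1)}3}\prod_{\nu\in\mathcal O}\frac{L_4L_1\sin\pi\nu_1+L_2L_3\sin\pi\nu_3}\pi.\tag{3.15}
$$

At $n=2$ this is $64\pi^{-2}\eta(1-\eta)KK'$. It reproduces the correlator $[2^8\eta(1-\eta)]^{-c/3}Z_{\rm torus}$ of [1]. The next case, $n=3$, already has genus ten.

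### 3.5 $n=2$, $q=5$

Here $g=5$. The holomorphic differentials are $\omega_k=\prod_{j\ne k}(z-x_j)^{-1/2}dz$, with indices taken mod 5. Define

$$
\eta_k=\frac{x_{k+1,k+2}\,x_{k+3,k+4}}{x_{k+1,k+3}\,x_{k+2,k+4}},\qquad t_k=\frac{K(1-\eta_k)}{K(\eta_k)}.
$$

Then $H_k=8K(\eta_k)K(1-\eta_k)/|x_{k+1,k+3}\,x_{k+2,k+4}|$, and (1.2) gives

$$
\mathcal D_{2,5}=\frac{2^{21}}{\pi^{10}}\prod_{k=1}^5x_{k,k+1}^2\,K(\eta_k)K(1-\eta_k).\tag{3.16}
$$

The periods of $\omega_k$ lie along two perpendicular directions. Let $u_k$ and $v_k$ be their components in units of $4\int_{x_{k+1}}^{x_{k+2}}|\omega_k|$ and $4\int_{x_{k+2}}^{x_{k+3}}|\omega_k|$. Then (3.10) reads

$$
\|m\|^2=\frac12\sum_k\big(u_k^2/t_k+v_k^2t_k\big).
$$

A loop that encircles $x_{k+2}$ and $x_{k+3}$ twice closes on $\Sigma$. Its only nonzero components are $(u_{k-1},v_k,u_{k+1})=(\pm1,\pm1,\pm1)$. All eight sign choices occur among its lifts, because any three of the five characters are independent.

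These loops therefore generate the lattice of integer vectors with $u_k\equiv v_{k-1}+v_{k+1}$ mod 2. It has index $2^5$ in $\mathbb Z^{10}$, and so has unit covolume in the norm above. Since $H_1(\Sigma,\mathbb Z)$ also has unit covolume, the two lattices coincide. Thus

$$
\widehat Z_{\rm boson}=\Big(\frac{r^2}2\Big)^{5/2}\sum_{u_k\equiv v_{k-1}+v_{k+1}\ (2)}\exp\Big[-\frac{\pi r^2}4\sum_k\Big(\frac{u_k^2}{t_k}+v_k^2t_k\Big)\Big],\tag{3.17}
$$

and $S_2^{(5)}=\frac1{16}\log\mathcal D_{2,5}-\frac18\log\widehat Z_{\rm boson}$.

#### Coincident limit

As $x_{12}\to0$ we have $t_3,t_5,1/t_4\to\infty$ and $t_2\to1/t_1$. With $\Lambda=t_3t_5/t_4$, equation (3.16) gives $\mathcal D_{2,5}\simeq8\Lambda\,x_{12}^2\,\mathcal D_{2,4}^2$.

In (3.17) only the terms with $v_3=v_5=u_4=0$ survive, and the sums over $u_3,u_5,v_4$ become Gaussian integrals. The remaining constraints $u_1\equiv v_2$ and $u_2\equiv v_1$ give two copies of the torus sum. So $\widehat Z\simeq\sqrt{\Lambda/2}\ \widehat Z_{\rm torus}^2$. The factor $\Lambda$ cancels, and

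$$
S_2^{(5)}\simeq S_2^{(4)}+\frac18\log\frac{|x_{12}|}\epsilon+\frac14\log2.
$$

The constant is $\kappa_2^{(3)}$ at $c=1$, as the OPE requires. This checks (3.8) at genus five.

## 4 Renyi multi-entropy in the free fermion CFT

### 4.1 Twist operators and zero modes

We consider $q$ adjacent intervals. For fermions, each $a_j$ is lifted to a signed permutation matrix $M_j$ with

$$
M_j^n=(-1)^{n-1},\qquad M_1\cdots M_q=1.\tag{4.1}
$$

The first condition makes the fermion single valued in the local coordinate on $\Sigma$ [21]. A solution of (4.1) is a choice of spin structure.

Bosonization in a single basis requires the $M_j$ to commute. Then (4.1) implies $(-1)^{(n-1)q}=1$. So no such basis exists when $n$ is even and $q$ is odd. At $(n,q)=(2,3)$, for example, (4.1) forces $M_1M_2=-M_2M_1$. This accounts for the difficulty met in [1] at $n=2$. For noncommuting lifts the correlator is still given by (2.3) and (3.12).

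From now on let $(n-1)q$ be even. For $j<q$, let $M_j$ be the cyclic shift of the $j$-th factor of $(\mathbb C^n)^{\otimes(q-1)}$, with one entry multiplied by $(-1)^{n-1}$. Define $M_q$ by the second condition in (4.1). These matrices commute and satisfy the first condition as well. For odd $n$ they are the ordinary permutation matrices.

There are $n^{q-1}$ joint eigenvectors, which we call sectors. Their eigenvalues are $e^{2\pi i\beta_j^0}$, where

$$
|\beta_j^0|<\tfrac12,\qquad n\beta_j^0\in\mathbb Z+\tfrac{n-1}2,\qquad s=\sum_j\beta_j^0\in\mathbb Z.
$$

The standard twist operator is the product over sectors of vertex operators $V_{\beta_j^0}$, of dimension $(\beta_j^0)^2$. The $q$ twist operators have total dimension

$$
E^0_{n,q}=\sum_{\rm sectors}\sum_j(\beta_j^0)^2=\frac{q\,n^{q-2}}{12}\Big(n-\frac1n\Big).
$$

Their correlator vanishes if any sector has $s\ne0$. For $q\ge3$ such a sector always exists. Take $\beta_1^0=\beta_2^0=\frac{n-1}{2n}$. For odd $n$, continue with $\frac1n$ and zeros. For even $n$, continue with $\frac1{2n},\frac1{2n}$ and cancelling pairs.

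This zero is the correct partition function for the chosen spin structure. If $s>0$, the spinors

$$
z^k\prod_j(z-x_j)^{-\beta_j^0}\sqrt{dz},\qquad0\le k<s,
$$

are regular at infinity. Near $x_j$ they behave as $t^{(n-1)/2-n\beta_j^0}\sqrt{dt}$, with a nonnegative integer exponent. They are therefore zero modes on $\Sigma$. In particular, the calculation at $(n,q)=(3,3)$ in appendix A of [1] gives the partition function of the odd spin structure on the torus.

Because the standard correlator vanishes, a regulated calculation is needed to find the leading term.

### 4.2 Multi-entropy of the Fermi gas

Let $|\Psi\rangle$ be the state of $N$ spinless fermions on the unit circle that fill $N$ consecutive momenta. This regulates the Dirac CFT with $\epsilon\sim1/N$. The endpoints are $z_j=e^{i\theta_j}$, with fixed $0<\theta_1<\dots<\theta_q<2\pi$.

Let $U(\theta)$ be the piecewise constant matrix with $U(0)=1$ and $U(\theta_j^-)=M_jU(\theta_j^+)$. Let $\widehat U$ fix the empty state and rotate the creation operators at $\theta$ by $U(\theta)$. This is the usual fermionic replica permutation; see for example [22]. Define

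$$
Z_N=\langle\Psi|^{\otimes R}\,\widehat U\,|\Psi\rangle^{\otimes R},\qquad S_n^{(q)}=\frac{\log Z_N}{(1-n)n^{q-2}}.
$$

For $q=2$ this is the Renyi entropy. For $q\ge3$ it should be distinguished from the multi-entropy of the Jordan–Wigner spin chain. This distinction is noted in [9], where a separate study of it is announced.

The overlap of two Slater determinants is the determinant of their one-particle overlaps. Diagonalizing $U$ therefore gives

$$
Z_N=\prod_{\rm sectors}\mathsf T_N[f],\qquad\mathsf T_N[f]=\det_{0\le k,l<N}\int_0^{2\pi}\frac{d\theta}{2\pi}\,f(\theta)\,e^{-i(k-l)\theta}.\tag{4.2}
$$

Here $f$ is the step function with $f(0)=1$ and $f(\theta_j^-)=e^{2\pi i\beta_j^0}f(\theta_j^+)$. For $q=2$ this is the overlap matrix method of [23].

In each sector consider the neutral charge vectors, meaning $\beta\in\beta^0+\mathbb Z^q$ with $\sum_j\beta_j=0$. Let $\mathcal M$ be the set of those that minimize $\beta^2=\sum_j\beta_j^2$. Then

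$$
\beta\in\mathcal M\iff\max_j\beta_j-\min_j\beta_j\le1.\tag{4.3}
$$

If the inequality fails, moving one unit from the largest entry to the smallest lowers $\beta^2$. If it holds, choose $t$ with $|\beta_j-t|\le\frac12$ for all $j$. For any integer vector $m$ with zero sum,

$$
(\beta+m)^2-\beta^2=\sum_j\big[m_j^2+2m_j(\beta_j-t)\big]\ge0.\tag{4.4}
$$

This argument is from Lemma 1.12 of [15]. Neutrality and (4.3) imply $|\beta_j|<1$ on $\mathcal M$. In particular, $\beta_j=0$ wherever $f$ has no jump.

We now use Theorem 1.13 of [15], which proves the Basor–Tracy conjecture. For these step functions it states that, if no vector in $\mathcal M$ has a nonzero integer entry, then as $N\to\infty$

$$
\mathsf T_N[f]=\sum_{\beta\in\mathcal M}N^{-\beta^2}e^{iN\beta\cdot\theta}A_\beta\,\big(1+o(1)\big),\qquad A_\beta=\prod_j\mathcal B(\beta_j)\prod_{i<j}|z_{ij}|^{2\beta_i\beta_j}.\tag{4.5}
$$

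Here $\mathcal B(\beta)=G_B(1+\beta)G_B(1-\beta)$, and $G_B$ is the Barnes function. Since $|\beta_j|<1$, the hypothesis holds and $A_\beta>0$.

Multiplying over sectors gives

$$
\boxed{\ Z_N=N^{-E_{n,q}}\Big[\prod_{\rm sectors}\ \sum_{\beta\in\mathcal M}A_\beta\,e^{iN\beta\cdot\theta}+o(1)\Big],\qquad E_{n,q}=\sum_{\rm sectors}\min\beta^2.\ }\tag{4.6}
$$

Appendix A shows that this exponent equals (1.3).

It remains to show that the product in (4.6) does not tend to zero. The sectors $\pm\beta^0$ are complex conjugates, and the vectors within one set $\mathcal M$ differ by integer vectors. The product is therefore $F(N\theta_1,\dots,N\theta_q)$, where $F$ is a nonnegative trigonometric polynomial with $F(0)>0$. A rotation of a torus returns to any neighbourhood of the origin with bounded gaps. Hence

$$
S_n^{(q)}=\frac{E_{n,q}}{(n-1)n^{q-2}}\log N+O(1)\tag{4.7}
$$

along a sequence of $N$ with bounded gaps. Since $F$ is bounded, the right side is also a lower bound for all $N$.

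Finally, $\beta^0$ is the unique shortest vector in $\beta^0+\mathbb Z^q$. For $q\ge3$ it fails to be neutral in at least one sector. Therefore

$$
E_{n,q}>E^0_{n,q}\qquad(q\ge3),
$$

and the standard scaling does not hold along any subsequence.

Formula (4.6) also identifies the twist operators. It is the leading term in the correlator of

$$
\sigma_j(\theta)=\prod_{\rm sectors}\ \sum_{\beta\in\beta_j^0+\mathbb Z,\ |\beta|<1}N^{-\beta^2}\,e^{iN\beta\theta}\,\mathcal B(\beta)\,V_\beta(\theta).\tag{4.8}
$$

For $q=2$ the terms with shifted charge give the familiar oscillating corrections to the Renyi entropy [24,25]. For $q\ge3$ they are needed at leading order, because they absorb the zero modes.

### 4.3 Examples

The table compares the coefficient of $\log N$ in (4.7) with the standard value.

| $(n,q)$ | standard value | Fermi gas |
|---|---|---|
| $(3,3)$ | $1/3$ | $4/9$ |
| $(5,3)$ | $3/10$ | $9/25$ |
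| $(n,4)$, $n$ odd | $\frac{n+1}{3n}$ | $\frac{(n+1)(3n^2+5)}{8n^3}$ |
| $n\to\infty$ | $\frac q{12}$ | $\frac{(q-1)(q+2)}{12q}$ |

The difference survives if the coefficient is continued in $n$. The rational function for $q=4$ takes the value $2$ at $n=1$, against the standard value $2/3$.

At $n=q=3$ the only charged sectors are $\pm(\frac13,\frac13,\frac13)$. Their minimizers are the permutations of $\pm(\frac13,\frac13,-\frac23)$. So

$$
N^{8/3}Z_N=\mathcal B(\tfrac13)^{16}\,\mathcal B(\tfrac23)^2\ \frac{\Big|z_1^N|z_{23}|^{2/3}+z_2^N|z_{13}|^{2/3}+z_3^N|z_{12}|^{2/3}\Big|^2}{|z_{12}z_{13}z_{23}|^{4/3}}+o(1).
$$

For three equal arcs the leading term vanishes unless $3$ divides $N$. This agrees with an exact selection rule. A rotation by $2\pi/3$ leaves $\mathsf T_N[f]$ unchanged, but it multiplies the step function of a charged sector by $e^{\pm2\pi i/3}$. Hence $\mathsf T_N[f]=e^{\pm2\pi iN/3}\,\mathsf T_N[f]$.

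## 5 Conclusion

We have obtained two results.

- The anomaly factor of every Abelian multi-invariant of a 2d CFT vacuum is given by (3.8). It contains the vacuum formulas of [1] as special cases. It determines $S_n^{(q)}$ for the compact boson, the Dirac fermion and the Ising CFT at all $n$ and $q$.
- For the free fermion on adjacent intervals, the monodromies can be diagonalized together exactly when $(n-1)q$ is even. The leading behaviour is then governed by the twist operators (4.8), with exponent (1.3).

Several questions remain open.

- We have not evaluated $\widehat Z$ for holographic CFTs at genus above one. This requires identifying the dominant bulk saddle.
- We have not continued (1.1) to $n=1$, so our results do not test the Steiner tree proposal.
- The asymptotics of section 4.2 cover only commuting lifts. The other spin structures lead to block Toeplitz determinants.

## A Evaluation of the exponent

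Write $\beta=k/n$. The sectors correspond to vectors $k\in(\mathbb Z+\frac{n-1}2)^q$ with zero sum, modulo $n$ times the integer vectors with zero sum. We need one shortest representative of each class.

To break ties, add $\varepsilon j$ to $k_j$, with $\varepsilon>0$ small. No two entries then differ by exactly $n$. By the argument for (4.3), with strict inequality in (4.4), each class has exactly one representative whose perturbed entries span less than $n$. This representative is also a shortest vector at $\varepsilon=0$.

Let its smallest perturbed entry be in position $\rho+1$, so that $0\le\rho\le d$ with $d=q-1$. Let $y\in\mathbb Z^d$ list the differences $k_j-k_{\rho+1}$ for the other positions. The first $\rho$ of them lie in $\{1,\dots,n\}$, and the rest lie in $\{0,\dots,n-1\}$. Thus

$$
y=u+(\underbrace{1,\dots,1}_{\rho},0,\dots,0),\qquad u\in\{0,\dots,n-1\}^d.
$$

Set $w=\sum_ju_j$. Neutrality gives $k_{\rho+1}=-(w+\rho)/q$. The allowed pairs $(u,\rho)$ are therefore exactly those with

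$$
w+\rho\equiv\tfrac12q(n-1)\pmod q.\tag{A.1}
$$

The squared length is $k^2=\sum y_j^2-(\sum y_j)^2/q$. Condition (A.1) is symmetric in the $u_j$, so under the sum we may replace $u_1+\dots+u_\rho$ by $\rho w/d$. Imposing (A.1) with roots of unity gives

$$
n^2E_{n,q}=\frac1q\sum_{\omega^q=1}\sum_{u,\rho}\omega^{w+\rho-q(n-1)/2}\Big[\sum_ju_j^2-\frac{w^2}q+\frac{2\rho w}{qd}+\frac{\rho(q-\rho)}q\Big].\tag{A.2}
$$

The term $\omega=1$ is $n^d$ times a uniform average. Each $u_j$ has mean $\frac{n-1}2$ and variance $\frac{n^2-1}{12}$. The means of $\rho$ and $\rho(q-\rho)$ are $\frac d2$ and $\frac{q^2-1}6$. This term therefore equals

$$
n^d\Big[\frac{d(d+3)(n^2-1)}{12q}+\frac{q^2-1}{6q}\Big]=n^{q-1}\,\frac{(q-1)\big[(q+2)n^2+q\big]}{12q}.\tag{A.3}
$$

For $\omega\ne1$ we use

$$
\sum_\rho\omega^\rho=0,\qquad\sum_\rho\rho\,\omega^\rho=\frac q{\omega-1},\qquad\sum_\rho\rho(q-\rho)\,\omega^\rho=\frac{2q\omega}{(\omega-1)^2}.
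$$

With $\Phi(\omega)=(\omega^n-1)/(\omega-1)$, we also have $\sum_u\omega^w=\Phi^d$ and $\sum_uw\,\omega^w=d\,\omega\,\Phi'\Phi^{d-1}$. Since $(\omega-1)\Phi'+\Phi=n\omega^{n-1}$, the term $\omega=e^{2i\varphi}$ of (A.2) is

$$
\frac{2n}q\,\frac{\omega^{\,n-q(n-1)/2}\,\Phi^{q-2}}{(\omega-1)^2}=-\frac n{2q}\,\frac{\sin^{q-2}n\varphi}{\sin^q\varphi}.\tag{A.4}
$$

Summing (A.4) over $\varphi=\pi/q,\dots,(q-1)\pi/q$, adding (A.3) and dividing by $n^2$ proves (1.3).

At $q=2$ the result is $\frac16(n-\frac1n)$, as it must be. At large $n$, the ratio $E_{n,q}/n^{q-1}$ tends to $(q-1)(q+2)/(12q)$. This is the known mean squared length in the Voronoi cell of the root lattice $A_{q-1}$ [26].
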